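\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hp}{\mathscr{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Converse transference for Dirichlet series]{Converse transference for multipliers\\ on Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the multiplier $m(\log n)$ on the Dirichlet-Hardy space $\Hp^p$ with the Fourier multiplier $m$ on $H^p(\R)$. For H\"older symbols of order above $|1/p-1/2|$, the two are bounded simultaneously when $0<p\le 1$. For every other finite $p\neq2$ this is false, but only the endpoint exponent is lost. We also determine, up to a constant in the exponent, how fast a symbol carried by $n\ge N$ may oscillate before the two norms cease to be comparable.
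\end{abstract}

\maketitle

\section{Introduction}

For $0<p<\infty$, the Dirichlet-Hardy space $\Hp^p$ is the completion of the Dirichlet polynomials $\sum a_nn^{-s}$ with respect to their $p$-th mean over the imaginary axis. Its study goes back to \cite{Ba,HLS}, and the range $p<1$ is treated in \cite{BBSS}. We regard a point $z\in\T^\infty$ as a character of the multiplicative group $\Q_+$, whose coordinates are its values at the primes. The Bohr lift $n^{-s}\mapsto z(n)$ then identifies $\Hp^p$ isometrically with a subspace of $L^p(\T^\infty)$, and vertical translations correspond to the flow $z^t(r)=r^{it}z(r)$.

A bounded continuous function $m$ on $\R$ acts on $\T^\infty$ by $z(r)\mapsto m(\log r)z(r)$. The main theorem of Aleman, Olsen and Saksman \cite{AOS} states that, for $1\le p<\infty$, this operator has the same norm on $L^p(\T^\infty)$ as the Fourier multiplier $m$ has on $L^p(\R)$. (Certain jumps are also allowed there.) For $\Hp^p$ itself, this is only a sufficient condition. The converse uses all rational frequencies, while $\Hp^p$ sees only the discrete set of points $\log n$. Nor can one appeal to duality or interpolation: after a first example in \cite{BOS}, Andersson \cite{An1} showed that an operator can be bounded on $\Hp^p$ for exactly the $p$ in a prescribed closed subset of $[1,\infty)$.

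The lower bounds closest to ours concern particular multipliers, namely the partial sums $S_N$. The order of $\log\norm{S_N}$ for $p<1$ was found in \cite{BBSS}, and the order of $\norm{S_N}$ for $p=1$ in \cite{An2}. Both equal $\log N/\log\log N$. The two questions on bases asked in \cite{AOS} have been answered in \cite{MLZ}. We know of no earlier converse to transference that assumes boundedness on $\Hp^p$ alone.

We determine when such a converse holds. Let $m$ be uniformly H\"older of order $\alpha>|1/p-1/2|$. In Section \ref{multipliers} we prove that, for $0<p\le1$, the multiplier norms satisfy
\[
 \norm{m}_{M(\Hp^p)}\le\norm{m}_{M(H^p)}\lesssim\norm{m}_{M(\Hp^p)}+\norm{m}_{C^\alpha}.
\]
For $1<p<\infty$, boundedness on $\Hp^p$ gives boundedness on $H^q(\R)$ for all $q$ strictly between $p$ and $p'$. We also obtain an effective form of the identity of \cite{AOS} on $\Hp^p$, valid up to the scale $\exp(c\log N/\log\log N)$ and not beyond. In Section \ref{counterexample} we show that the endpoint $q=p$ fails for every $p\in(1,\infty)\setminus\{2\}$. Section \ref{consequences} contains applications.

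\section{Fourier multipliers}\label{multipliers}

We write $\hat F(\xi)=\int F(t)e^{-it\xi}\,dt$ and $\cS=\{F:\hat F\in C_c^\infty(\R)\}$. The space $H^p=H^p(\R)$ is the $L^p$-closure of the functions in $\cS$ with spectrum in $(0,\infty)$. The operator with symbol $m$ is denoted by $T_m$, both on $\R$ and on $\T^\infty$, and $\norm{m}_{M(X)}$ is its norm on $X=L^p(\R)$, $H^p$ or $\Hp^p$. We put
\[
 \delta=\delta(p)=|1/p-1/2|,\qquad p_0=\min(p,1).
\]
For non-integer $\alpha>0$, the space $C^\alpha$ is the H\"older class with bounds uniform on $\R$. Implied constants depend only on the exponents. We freely use atomic decompositions, Littlewood-Paley theory and the Mihlin theorem for Hardy spaces on $\R$, for which see \cite{Gr,St}.

\begin{theorem}\label{main}
Let $0<p<\infty$.
\begin{enumerate}
\item[(i)] If $m$ is bounded and continuous, then $\norm{m}_{M(\Hp^p)}\le\norm{m}_{M(H^p)}$.
\item[(ii)] If $p\le1$ and $\alpha>\delta(p)$, then $\norm{m}_{M(H^p)}\lesssim\norm{m}_{M(\Hp^p)}+\norm{m}_{C^\alpha}$.
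\item[(iii)] If $p>1$ and $\alpha>\delta(p)>\delta(q)$, then $\norm{m}_{M(H^q)}\lesssim\norm{m}_{M(\Hp^p)}+\norm{m}_{C^\alpha}$.
\end{enumerate}
\end{theorem}

Part (i) is transference in the usual direction, in the manner of de Leeuw \cite{dL}; see \cite{CS} for Hardy space versions. The new statements are the converses. At high frequencies they hold for much rougher symbols, and without the additive term.

\begin{theorem}\label{effective}
Let $0<p<\infty$ and $\alpha>\delta(p)$. There is $c>0$ such that the following holds for large $N$, with $\Lambda=\exp(c\log N/\log\log N)$. If $m$ is supported in $[\log N,\Lambda]$ and $\norm{m}_{C^\alpha}\le\Lambda\norm{m}_\infty$, then
\[
 \norm{m}_{M(H^p)}\simeq\norm{m}_{M(\Hp^p)}.
\]
If in addition $p\ge1$ and $m$ is supported in $[\log N,(1+\varepsilon)\log N]$, with $\varepsilon\le1$, then
\[
 \norm{m}_{M(L^p)}=\big(1+O(\varepsilon+1/\log N)\big)\norm{m}_{M(\Hp^p)}.
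\]
For $p\ne2$, both conclusions are false when $c$ is large.
\end{theorem}

Multiplication by $z(N)$ is an isometry of $L^p(\T^\infty)$. So, for $m\in C_c^\infty(\R)$, the second formula applied to $m(\cdot-\log N)$ recovers the lower bound in \cite{AOS} as $N\to\infty$, and shows that it is already approached on $\Hp^p$.

The idea of the proofs is to copy a function on $\R$ into $\Hp^p$ along a Rokhlin-type tower for the flow. We begin with some norms adapted to this. Put
\[
 \tau=2\pi/\log2,\qquad I_j=[j\tau,(j+1)\tau),\qquad\Omega=\{z\in\T^\infty:z(2)=1\}.
\]
The map $\omega\mapsto\omega^\tau$ preserves $\Omega$ and its Haar measure, and $(t,\omega)\mapsto\omega^t$ carries $dt\,d\omega$ on $I_0\times\Omega$ to $\tau\,dz$. Let $Y$ be a space of functions on $I_0$. For a function $F$ on $\R$ and a trigonometric polynomial $f$ on $\T^\infty$, set
\[
 \norm{F}_{p,Y}^p=\sum_{j\in\Z}\norm{F(\cdot+j\tau)}_Y^p,\qquad
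 \norm{f}_{p,Y}^p=\int_\Omega\norm{t\mapsto f(\omega^t)}_Y^p\,d\omega .
\]
For a sequence of polynomials we take the $\ell^p$-sum. When $Y=L^q(I_0)$ we write $\norm{\cdot}_{p,q}$, so that $\norm{\cdot}_{p,p}$ is a multiple of the $L^p$-norm. We call $Y$ admissible if $\norm{\cdot}_Y^{p_0}$ is subadditive and $\norm{g}_Y\le\norm{h}_Y$ whenever $|g|\le|h|$.

A smooth dyadic partition of the kernel of $m\in C^\alpha$ gives $m=\sum_{l\ge0}m_l$. Here $m_l=m*\varphi_l$ with $\norm{\varphi_l}_1\lesssim1$, the kernel of $m_l$ is supported in $[-2^l,2^l]$, and $\norm{m_l}_\infty\lesssim2^{-l\alpha}\norm{m}_{C^\alpha}$. Plancherel's theorem and H\"older's inequality on blocks of $2^l$ consecutive intervals $I_j$ yield, for $g$ on $\R$ or on $\T^\infty$,
\begin{equation}\label{local}
 \norm{T_{m_l}g}_{p,2}\lesssim2^{l\delta}\norm{m_l}_\infty\norm{g}_{p,2},\qquad
 \norm{T_mg}_{p,2}\lesssim\norm{m}_{C^\alpha}\norm{g}_{p,2}\quad(\alpha>\delta).
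\end{equation}
Fix a smooth $\psi_+$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$, and $\psi\in C_c^\infty$ with $\psi=1-\psi_+$ on $[-1,\infty)$. For $X\ge1$, let $P_X$ and $Q_X$ have the symbols $\psi_+(\cdot/X)$ and $\psi(\cdot/X)$. They are uniformly bounded on Hardy spaces and for $\norm{\cdot}_{p,2}$. The decay of the kernel of $Q_X$ gives
\begin{equation}\label{bernstein}
 \norm{Q_Xg}_{p,\infty}\lesssim X\norm{g}_{p,1}.
\end{equation}

The arithmetic is contained in the first lemma. Its second step is the Hal\'asz-Montgomery method for large values \cite{Mo}, combined with Vinogradov's bound as in the work of Hal\'asz and Tur\'an.

\begin{lemma}\label{tower}
For every large integer $R$ there is a Dirichlet polynomial $G$, supported on odd integers and of length $\exp(O(\log R\log\log R))$, such that the translates $G_j(\omega)=G(\omega^{-j\tau})$ satisfy $\norm{G_j}_p=1$ and
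\[
 \int_\Omega\Big\|\sum_{j=0}^{R-1}G_j(\omega)a_j\Big\|_Y^p\,d\omega=\big(1+O((\log R)^{-2})\big)\sum_{j=0}^{R-1}\norm{a_j}_Y^p
\]
for all admissible $Y$ and all $a_j\in Y$.
\end{lemma}

\begin{proof}
Put $\cL=\log R$, fix an integer $k\ge\max(p,2)$, and let $\theta(j)=\int_\Omega|G_0G_j|^{p/2}\le1$. We divide the proof into three steps.

First, we show that it is enough to have
\begin{equation}\label{overlap}
 \sum_{0<|j|\le R}\theta(j)^{1/k}\le\cL^{-2}.
\end{equation}
For $b_j\in Y$ and $x_j=\norm{b_j}_Y^{p/k}$, we have
\[
 \Big|\,\big\|\textstyle\sum b_j\big\|_Y^p-\sum x_j^k\Big|\le2k\Big(\big(\sum x_j\big)^k-\sum x_j^k\Big).
\]
Indeed, suppose $\sum x_j=1$ and let $x=\max x_j$. Since $\norm{\cdot}_Y^{p/k}$ is subadditive, both terms on the left lie in $[1-2k(1-x),1]$, while $1-\sum x_j^k\ge1-x$. Now take $b_j=G_j(\omega)a_j$. With cyclic indices, H\"older's inequality gives
\[
 \int_\Omega\prod_{i=1}^k|G_{j_i}|^{p/k}\le\prod_{i=1}^k\theta(j_i-j_{i+1})^{1/k}.
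\]
As $\prod_i\norm{a_{j_i}}^{p/k}\le\frac1k\sum_i\norm{a_{j_i}}^p$, it follows from \eqref{overlap} that
\[
 \int_\Omega\Big(\sum x_j\Big)^k\le(1+\cL^{-2})^{k-1}\sum\norm{a_j}^p .
\]
Since $\int\sum x_j^k=\sum\norm{a_j}^p$, this proves the reduction.

Next, let $y=\cL^A\le R^{10}$ with $A\ge8$. Let $\varpi$ run through the primes in $(y,2y]$, let $P$ be their number, and put
\[
 \cB(y)=\Big\{j\in\Z:|j|\le R,\ \Big|\sum\varpi^{ij\tau}\Big|>P/2\Big\}.
\]
We claim that
\begin{equation}\label{large}
 \log|\cB(y)|\lesssim\cL A^{-3/2}+\log\cL,\qquad\text{and}\qquad\cB(y)=\{0\}\ \text{ if }y\ge R^5 .
\end{equation}
For $x<x'\le2x$, the sum $\sum_{x<n\le x'}n^{it}$ is $O(x/|t|)$ if $x\ge|t|$, by the Kusmin-Landau inequality. If $x\le|t|$, it is $O(x\exp(-c\log^3x/\log^2|t|))$ by Vinogradov's bound \cite[Theorem 2]{Fo}. Hence, for $\tau\le|t|\le2\tau R$,
\[
 \Big|\sum_{n\le x}n^{it}\Big|\lesssim\frac x{|t|}+x\eta,\qquad\eta=\exp(-c'\log^3x/\cL^2)+x^{-1/2}.
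\]
Take $u=\lceil C_0\cL/(A^{1/2}\log y)\rceil$ and $x=(2y)^u$. Then $\log x\ge uA\log\cL$ and $\log x\ge C_0\cL A^{-1/2}$, so $\eta\le2\cL^{-4u}$ if $C_0$ is a large constant. The polynomial $(\sum\varpi^{it})^u$ has length at most $x$, and the squares of its coefficients sum to at most $u!P^u$. By the Hal\'asz-Montgomery inequality
\[
 \sum_j|\langle a,e_j\rangle|^2\le\norm{a}^2\max_j\sum_{j'}|\langle e_j,e_{j'}\rangle|,
\]
used with $e_j=(n^{-ij\tau})_{n\le x}$ for $j\in\cB(y)$, we obtain
\[
 |\cB(y)|\lesssim u!\,(8y/P)^u\big(\cL+\eta|\cB(y)|\big).
\]
Here $u!(8y/P)^u\le(Cu\log y)^u\le(C'\cL)^u$. Thus $|\cB(y)|\le2\cL^{2u+1}$, which is the first claim.

If $y\ge R^5$ and $\tau\le|t|\le\tau R$, then $x^{it}$ varies by $o(1)$ on subintervals of $(y,2y]$ of length about $y^{3/4}$. The prime number theorem holds in such intervals \cite{In}, so
\[
 \sum\varpi^{it}=\frac Py\int_y^{2y}x^{it}\,dx+o(P).
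\]
The integral is at most $3y/\tau<y/3$ in modulus, and the second claim follows.

Finally, we construct $G$. Let $Z=P^{-1/2}\sum\omega(\varpi)$, and let $Z'$ be its translate by $-j\tau$, where $|j|\le R$ and $j\notin\cB(y)$. Pointwise,
\[
 |ZZ'|^{1/2}\le1.01\max_{\zeta^{20}=1}|Z+\zeta Z'|/2 .
\]
Each $(Z+\zeta Z')/2$ is a Steinhaus sum of variance at most $3/4$. Let $\beta=O(\cL)$ be large, and put $b=\lceil\beta\rceil$. A Steinhaus sum of variance $1$ has $2b$-th moment at most $b!$, and therefore $\int|ZZ'|^\beta\le20\,b!\,(0.77)^\beta$. Counting products of distinct primes, we also have
\[
 \int|Z|^{2\beta}\ge\int|Z|^{2b-2}\ge(b-1)!\,(1-b/P)^b\ge(b-1)!/2 .
\]
Consequently,
\begin{equation}\label{decorrelation}
 \int|ZZ'|^\beta\le e^{-\beta/5}\int|Z|^{2\beta}.
\end{equation}
Put $A_i=2^{i+2}$ and $y_i=\cL^{A_i}$ for $1\le i\le i_0$, where $i_0$ is the first index with $y_{i_0}\ge R^5$. Let $Z_i$ correspond to $y_i$, and let $G$ be the normalised product
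\[
 G=\text{const}\cdot\prod_iZ_i^{D_i},\qquad D_i=\big\lceil C_1(\cL A_i^{-3/2}+\log\cL)\big\rceil .
\]
The logarithm of its length is at most $\sum D_i\log(2y_i)\lesssim\cL\log\cL$. For $0<|j|\le R$, there is by \eqref{large} a first $i$ with $j\notin\cB(y_i)$. The $Z_i$ are independent, so \eqref{decorrelation} gives $\theta(j)\le e^{-pD_i/10}$. The number of $j$ belonging to a given $i$ is at most $|\cB(y_{i-1})|$, or $2R$ if $i=1$. By \eqref{large}, this is $\exp(O(D_i/C_1))$. So for large $C_1$ each $i$ contributes at most $\cL^{-3}$ to \eqref{overlap}, and $i_0\le\cL$.
\end{proof}

\begin{lemma}\label{transplant}
Let $\alpha>\delta$. There is $c_1>0$ such that, for large $N$, there is a linear map $\cA$ with the following properties. It takes each $F$ for which $\hat F$ is bounded and compactly supported to a sequence of trigonometric polynomials on $\T^\infty$, and
\begin{enumerate}
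\item[(a)] if $F$ has spectrum in $[\log N,X]$, these are Dirichlet polynomials of length at most $e^{X+1}$;
\item[(b)] $\norm{\cA F}_{p,Y}=(1+O(1/\log N))\norm{F}_{p,Y}$, uniformly over admissible $Y$;
\item[(c)] $\norm{T_m\cA F-\cA T_mF}_{p,2}\lesssim\exp(-c_1\log N/\log\log N)\norm{m}_{C^\alpha}\norm{F}_{p,2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $R=\lfloor\exp(c\log N/\log\log N)\rfloor$, with $c$ so small that the polynomial $G=\sum g_nz(n)$ of Lemma \ref{tower} has length at most $N/e$. For $F\in\cS$, put
\[
 \cA_0F(z)=\frac1\tau\sum_{n\text{ odd}}\sum_{a\in\Z}g_n\hat F(\log(2^an))\,z(2^an).
\]
Then $\cA_0$ intertwines multipliers with smooth symbols. By Poisson summation,
\begin{equation}\label{poisson}
 \cA_0F(\omega^t)=\sum_{j\in\Z}F(t+j\tau)G_j(\omega).
\end{equation}
Fix $\kappa\in\cS$ with integral $1$ and spectrum in $[-1,1]$. Let $\chi=\kappa*1_{[0,R\tau)}$, and define
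\[
 \cA F=\Big(R^{-1/p}\cA_0\big(\chi F(\cdot+y\tau)\big)\Big)_{y\in\Z}.
\]
Under the hypothesis of (a), only terms with $a\ge0$ and $2^an\le e^{X+1}$ occur, which proves (a).

Put $d_j=\min(|j|,|j-R|)$. On $I_j$, the function $\chi-1_{[0,R\tau)}$ is $O((1+d_j)^{-B})$ for every $B$. By \eqref{poisson} and the $p_0$-triangle inequality, it contributes $O(R^{-1/p})\norm{F}_{p,Y}$ to $\cA F$. To the contribution of $1_{[0,R\tau)}$ we apply Lemma \ref{tower}, and summing over $y$ gives (b).

For (c), put $L=2^l$. The commutator of $T_{m_l}$ and $\chi$ is unchanged if we subtract from $\chi$ the value of $1_{[0,R\tau)}$ on $I_j$. Hence
\[
 \norm{T_{m_l}(\chi F)-\chi T_{m_l}F}_{L^2(I_j)}\lesssim\norm{m_l}_\infty(1+d_j/L)^{-B}\sum_{|i-j|\le L}\norm{F}_{L^2(I_i)} .
\]
We insert this in \eqref{poisson} and use the $p_0$-triangle inequality in $i$ and $j$. This gives the first of the bounds
\[
 \norm{T_{m_l}\cA F-\cA T_{m_l}F}_{p,2}\lesssim\min\big(R^{-1/p}L^{2/p_0},L^\delta\big)\norm{m_l}_\infty\norm{F}_{p,2},
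\]
and the second follows from \eqref{local} and (b). Use the first for $L\le R^{p_0/(4p)}$ and the second otherwise. As $\alpha>\delta$, the sum over $l$ saves a fixed power of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with (i). Let $f=\sum a_nz(n)$ be a Dirichlet polynomial, and let $0\ne\phi\in\cS$ have spectrum in $(0,1)$. Apply $T_m$ to the function $t\mapsto\phi(\epsilon t)f(z^t)$ in $H^p$, and integrate over $z$. With $\hat\phi_{n,\epsilon}(\xi)=m(\log n+\epsilon\xi)\hat\phi(\xi)$, we get
\[
 \int_\R\int_{\T^\infty}\Big|\sum a_nz(n)\phi_{n,\epsilon}(t)\Big|^p\,dz\,dt\le\norm{m}_{M(H^p)}^p\norm{f}_p^p\norm{\phi}_p^p .
\]
Letting $\epsilon\to0$, Fatou's lemma gives (i). The same argument with a single exponential in place of $f$ shows that $\sup_{\xi>0}|m(\xi)|\le\norm{m}_{M(H^p)}$.

For the converses, assume $\norm{m}_{M(\Hp^p)}+\norm{m}_{C^\alpha}\le1$. We may suppose that $m=0$ on $(-\infty,-1]$, so that $T_m=T_mP_X+T_mQ_X$. For $p\le2$, we apply Lemma \ref{transplant} to $P_XF$ with $\log N=X$ and $Y=L^p$. As $\norm{\cdot}_{p,p}\lesssim\norm{\cdot}_{p,2}$, we obtain
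\begin{equation}\label{key}
 \norm{T_mP_XF}_p\lesssim\norm{P_XF}_p+e^{-\sqrt X}\norm{F}_{p,2},\qquad X\ge X_0 .
\end{equation}
This holds first for $F\in\cS$, and then by density and \eqref{local} whenever $\norm{F}_{p,2}<\infty$.

For $p>2$, we use instead the admissible norm
\[
 \norm{g}_Y=\inf\big\{\norm{g_0}_p+e^{\sqrt X}\norm{g_1}_2:g=g_0+g_1\big\},
\]
and find that $\norm{T_mP_XF}_{p,Y}\lesssim\norm{F}_p$. The transpose of a multiplier is its conjugate by reflection. So by duality,
\[
 \norm{T_mP_XF}_{p'}\lesssim\norm{F}_{p'}+e^{-\sqrt X}\norm{F}_{p',2}.
\]
Below, (iii) is deduced from an inequality of this form and \eqref{local} alone. We may therefore assume $p<2$.

To prove (ii), it suffices to show that $\norm{T_ma}_p\lesssim1$ for atoms $a$, because $T_m$ is bounded on $L^2$. Thus let $a$ be supported in an interval of length $w$, with $\norm{a}_2\le w^{-\delta}$ and with vanishing moments of all orders below some integer $k>1/p$. Then $\norm{a}_{p,2}\lesssim\max(1,w^{-\delta})$, so \eqref{local} suffices unless $w$ is small. For small $w$, take $\sqrt X=\delta\log(1/w)$. Then \eqref{key} gives $\norm{T_mP_Xa}_p\lesssim1$. Taylor's formula for the kernel of $Q_X$ gives
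\[
 \norm{T_mQ_Xa}_p\lesssim\norm{Q_Xa}_{p,2}\lesssim w^kX^{k+1}\norm{a}_1\le w^{k+1-1/p}X^{k+1}\lesssim1 .
\]

To prove (iii), we may assume $1<p<q<2$ and bound $T_m$ on $L^q(\R)$. Let $|F|\le1_E$, where $E$ lies in an interval $I$ of length $L=2^l$. Then $\norm{F}_{p,2}\lesssim(L/|E|)^\delta|E|^{1/p}$. With $\sqrt X=\sqrt{X_0}+\log(L/|E|)$, we get $\norm{T_mP_XF}_p\lesssim|E|^{1/p}$ from \eqref{key}. By \eqref{local} and \eqref{bernstein},
\[
 \norm{T_mQ_XF}_p\lesssim X\norm{F}_{p,1}\lesssim X\min(|E|,|E|^{1/p})\lesssim(l+1)^2|E|^{1/p}.
\]
So on functions supported in $I$, the operator $T_m$ is of restricted type $(p,p)$ with constant $O((l+1)^2)$. The same holds for $T_{m_l}$, which is an average of conjugates of $T_m$ by modulations. On $L^2$, its norm is $O(2^{-l\alpha})$. By Marcinkiewicz interpolation, $T_{m_l}:L^q(I)\to L^q(\R)$ has norm $O(2^{-\epsilon l})$ for some $\epsilon>0$. As the kernel is supported in $[-L,L]$, this bound extends to $L^q(\R)$. It remains to sum over $l$.
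\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
Let $F\in\cS$ have spectrum in $[\frac12\log N,2\Lambda]$. The Plancherel-P\'olya inequality gives $\norm{F}_{p,2}\lesssim\Lambda^{1/p}\norm{F}_p$. Apply Lemma \ref{transplant} with $\sqrt N$ in place of $N$, and put $g=T_m\cA F-\cA T_mF$. Since $g=Q_{3\Lambda}g$, \eqref{bernstein} shows that $\norm{g}_{p,p}\lesssim\Lambda\norm{g}_{p,2}$. If $c$ is small, then (c) yields $\norm{g}_{p,p}\lesssim\Lambda^{-1}\norm{m}_\infty\norm{F}_p$. By (a) and (b),
\begin{equation}\label{band}
 \norm{T_mF}_p^{p_0}\le\Big((1+O(1/\log N))\norm{m}_{M(\Hp^p)}^{p_0}+O(\Lambda^{-p_0})\norm{m}_\infty^{p_0}\Big)\norm{F}_p^{p_0}.
\end{equation}
A general $F$ may be replaced by $P_{(\log N)/2}Q_\Lambda F$. This leaves $T_mF$ unchanged and increases the $H^p$-norm by at most a constant factor. Since $\norm{m}_\infty\le\norm{m}_{M(H^p)}$, and the latter is finite by \eqref{local}, the last term in \eqref{band} can be absorbed. Together with Theorem \ref{main}(i), this is the first assertion.

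For the second, put $X=\log N$, and let $I=[-X/5,X/5]$ and $I'=[4X/5-1,(6/5+\varepsilon)X+1]$. We use as cut-off a mollification of $|I|^{-1}1_I*1_{I'}$. It equals $1$ on the support of $m$ and is supported in $[X/2,3X]$. By the Cauchy-Schwarz inequality, its kernel has $L^1$-norm at most $(|I'|/|I|)^{1/2}=1+O(\varepsilon+1/X)$. Now \eqref{band} applies as before.

For sharpness, fix $\phi\in C_c^\infty(0,1)$ with $\norm{\phi}_\infty=1$, and consider
\begin{equation}\label{chirp}
 m(\xi)=\phi(\xi-\log N)e^{iR(\xi-\log N)^2},\qquad\norm{m}_{C^\alpha}\lesssim R^\alpha .
\end{equation}
By stationary phase, the kernel of $m$ has $L^p$-norm $\simeq R^{1/p-1/2}$. Testing on a fixed bump modulated by $N^{it}$ if $p<2$, and on $\hat F=\overline m$ if $p>2$, we get $\norm{m}_{M(H^p)}\gtrsim R^\delta$.

On Dirichlet polynomials of length $N^4$, the norms of $\Hp^p$ and $\Hp^2$ agree up to a factor $\exp(O(\log N/\log\log N))$. This is proved in \cite{DP} for $p\ge1$, and follows by H\"older's inequality for $p<1$. Since $T_m=T_mQ_{2\log N}$, Theorem \ref{main}(i) shows that $\norm{m}_{M(\Hp^p)}\le\exp(O(\log N/\log\log N))$, whatever the value of $R$. Now take $R=\exp(C\log N/\log\log N)$ with $C$ large.
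\end{proof}

\section{Failure of the converse for $1<p<\infty$}\label{counterexample}

We first note that the hypothesis on $m$ in Theorem \ref{main} is essentially necessary. If $\alpha<\delta(p)$, then \eqref{chirp} and the closed graph theorem give a symbol in $C^\alpha$, supported in $[0,\log2]$ and vanishing at every $\log n$, that is not a multiplier on $H^p$.

Uniformity at infinity is also needed. Consider $m=\sum_ke^{it_k\xi}\phi_k$, where $\phi_k=\phi(\cdot/X_k)$, the function $\phi\in C_c^\infty(1,2)$ equals $1$ near $3/2$, and $X_{k+1}\ge4X_k$. Symbols of this kind go back to \cite{LMR}. By Dirichlet's approximation theorem, we can take $t_{k+1}-t_k$ arbitrarily large and such that
\[
 \big\|(e^{i(t_{k+1}-t_k)\xi}-1)(\phi_1+\dots+\phi_k)\big\|_{M(\Hp^p)}\le2^{-k}.
\]
Summation by parts and Theorem \ref{main}(i) show that $m$ is a multiplier on $\Hp^p$. On $\R$, it turns $K$ superposed modulations of a bump, of norm $\simeq K^{1/2}$, into $K$ separated bumps, of norm $\simeq K^{1/q}$. So it is unbounded on $H^q$ for $q<2$, and by duality for $q>2$. As $X_k$ is chosen after $t_k$, the derivatives of $m$ may grow as slowly as we please.

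To keep all derivatives bounded requires a more elaborate use of the same mechanism.

\begin{theorem}\label{failure}
For each $p\in(1,\infty)\setminus\{2\}$ there is a smooth $m$, bounded together with all its derivatives, that is a multiplier on $\Hp^p$ but not on $H^p(\R)$.
\end{theorem}

We fix $1<p<2$ and treat $p$ and $p'$ together. Note that $p\delta=1-p/2$. We first build a model on a torus.

Given integers $D$ and $M$, put $H=2^D$ and $V=\{1,\dots,H\}\times\{1,\dots,M\}$. Let $\ell$ range over the subsets of $V$ that contain exactly one point $\ell_h$ from each row $\{h\}\times\{1,\dots,M\}$. Each $v\in V$ lies in $\nu=M^{H-1}$ such sets. Let $J$ range over the dyadic subintervals of $\{1,\dots,H\}$, so that $|J|=2^d$ with $0\le d\le D$, and put $\ell_J=\{\ell_h:h\in J\}$. For $A\subset V$, let $\E_A$ be the conditional expectation on $\T^V$ that retains the variables $x_v$, $v\in A$.

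Let $n_1\le\dots\le n_H$ be large integers. Below, $o(1)$ refers to $n_1\to\infty$ with $D$ and $M$ fixed. For $v$ in row $h$, write $n=n_h$ and
\[
 \beta_v=n^{-1/p'}\sum_{a=0}^{n-1}e^{iax_v},\qquad\gamma_v=n^{-1/2}\sum_{a=0}^{n-1}\epsilon_ae^{iax_v}.
\]
By Kahane's theorem \cite{Ka}, we may choose unimodular $\epsilon_a$ so that $|\gamma_v|=1+o(1)$ uniformly. Let $\Phi_v$ be the multiplier in the variable $x_v$ with symbol $n^{-\delta}\epsilon_a1_{[0,n)}(a)$. Then $\Phi_v\beta_v=\gamma_v$, and $\Phi_v$ has norm $n^{-\delta}$ on $L^2(\T)$. By the Hausdorff-Young inequality, it is a contraction from $L^p(\T)$ to $L^2(\T)$. Define
\[
 S_{J,\ell}=|J|^{-1/p'}\sum_{v\in\ell_J}\Phi_v\E_{\ell_J}.
\]
For a family $u=(u_{J,\ell})$ of functions, write $|u|=(\sum_{J,\ell}|u_{J,\ell}|^2)^{1/2}$.

\begin{lemma}\label{model}
Let $M$ be large in terms of $D$, and $n_1$ large in terms of $D$ and $M$. Then, with constants depending only on $p$, every family $u$ satisfies
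\begin{equation}\label{upper}
 \sum_{d,\ell}\Big\|\Big(\sum_{|J|=2^d}|S_{J,\ell}u_{J,\ell}|^2\Big)^{1/2}\Big\|_p^p\lesssim\nu^{p\delta}\big\||u|\big\|_p^p .
\end{equation}
Moreover, there are polynomials $u_{J,\ell}$ in the variables $\ell_J$ such that
\begin{equation}\label{lower}
 \big\||u|\big\|_p^p\lesssim((D+1)\nu)^{p/2}HM,\qquad
 \Big\|S_{J,\ell}u_{J,\ell}-|J|^{1/p}\prod_{v\in\ell_J}\gamma_v\Big\|_p=o(1).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{lower}, take $u_{J,\ell}=\sum_{v\in\ell_J}\beta_v\prod_{v'\in\ell_J\setminus\{v\}}\gamma_{v'}$. The second relation holds because $\norm{\Phi_v\gamma_v}_2=o(1)$ and $\norm{\beta_v}_p\lesssim1$. Each $v$ belongs to $(D+1)\nu$ sets $\ell_J$, so $|u|\le2((D+1)\nu)^{1/2}\sum_v|\beta_v|$. The $|\beta_v|$ are independent with means $o(1)$. Since $L^p$ has type $p$, we get $\norm{\sum_v|\beta_v|}_p^p\lesssim HM$.

We turn to \eqref{upper}. Put $w=|u|^p$, assume $\int w=1$, and let $U_\ell^2=\sum_J|u_{J,\ell}|^2$. We split each term $\Phi_v\E_{\ell_J}u_{J,\ell}$ into four parts. For the first three, we simply bound the left side of \eqref{upper} by a sum of $p$-th powers over $J$ and $\ell$.

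Let $\lambda=n_1^\delta$ and $B_v=\{w>\lambda\E_{V\setminus\{v\}}w\}$. Suppose $|g|^p\le w$. If $g$ is supported in $B_v$, then $\norm{\E_{V\setminus\{v\}}g}_p\le\lambda^{-1/p'}$ by the inequalities of H\"older and Markov. If $g$ vanishes on $B_v$, the $L^2$-bound for $\Phi_v$ gives $\norm{\Phi_vg}_p\le n_1^{-\delta}\lambda^{1/p}=\lambda^{-1/p'}$. For $A\subset V$, let $\Sigma_A$ be the set of points that lie in $B_v$ exactly for $v\in A$. As all our operators commute,
\[
 \norm{\Phi_v\E_{\ell_J}(u_{J,\ell}1_{\Sigma_A})}_p=o(1)\qquad\text{unless}\quad v\in A\subset\ell .
\]
These terms form the first part, which is negligible.

The second part comes from the sets $A\subset\ell$ with $|A|\ge2$. Such an $A$ lies in at most $\nu/M$ sets $\ell$. By H\"older's inequality, the contribution is at most
\[
 C_D\sum_{|A|\ge2}\int_{\Sigma_A}\sum_{\ell\supset A}U_\ell^p\le C_D(\nu/M)^{p\delta},
\]
which is acceptable for large $M$.

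There remains $A=\{v\}$. Put $r=p/(2-p)\in(1,\infty)$, and
\[
 w_v=\int_{\Sigma_{\{v\}}}w,\qquad\rho_v=w^{1/r}1_{\Sigma_{\{v\}}},\qquad b_{\ell,v}=U_\ell^2w^{-1/r}1_{\Sigma_{\{v\}}}.
\]
Then $\norm{\rho_v}_r^r=w_v=\sum_\ell\norm{b_{\ell,v}}_1$ and $\sum_vw_v\le1$. For $\ell\ni v$, let $\Delta_{\ell,v}=\E_\ell\rho_v-\E_{\{v\}}\rho_v$. By the Cauchy-Schwarz inequality, we may write $\E_\ell(u_{J,\ell}1_{\Sigma_{\{v\}}})=u'+u''$, where
\[
 |u'|^2\le\E_{\{v\}}\rho_v\cdot\E_\ell b_{\ell,v},\qquad|u''|^2\le|\Delta_{\ell,v}|\cdot\E_\ell b_{\ell,v}.
\]

A character involving a variable other than $x_v$ survives $\E_\ell$ for a proportion at most $1/M$ of the sets $\ell\ni v$. So the map $\rho\mapsto(\E_\ell\rho-\E_{\{v\}}\rho)_{\ell\ni v}$, with normalised counting measure in $\ell$, has norm at most $M^{-1/2}$ on $L^2$. On $L^1$ and $L^\infty$ its norm is at most $2$. By interpolation, $\sum_{\ell\ni v}\norm{\Delta_{\ell,v}}_r^r\le\eta\nu w_v$, where $\eta\to0$ as $M\to\infty$. Since $\norm{u''}_p^2\le\norm{\Delta_{\ell,v}}_r\norm{b_{\ell,v}}_1$, H\"older's inequality bounds the contribution of this third part by
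\[
 C_D\sum_v(\eta\nu w_v)^{1-p/2}w_v^{p/2}\le C_D(\eta\nu)^{p\delta}.
\]

For the last part, we apply the $L^p\to L^2$ bound and H\"older's inequality in the variable $x_v$, and then integrate in the other variables. This gives
\[
 \norm{\E_{\ell_J}\Phi_vu'}_2\le a_{\ell,v}:=w_v^{1/(2r)}\norm{b_{\ell,v}}_1^{1/2},\qquad\sum_v\sum_{\ell\ni v}a_{\ell,v}^p\le\nu^{p\delta}.
\]
For a sequence $a=(a_h)$, let $\Theta_da$ be the $\ell^2$-norm of its averages over the intervals $J$ of length $2^d$. Bounding $L^p$-norms by $L^2$-norms, the last part contributes at most $\sum_\ell\sum_d2^d(\Theta_da_\ell)^p$, where $a_\ell=(a_{\ell,\ell_h})_h$. To finish, we use a dyadic form of an inequality of Hardy and Littlewood,
\[
 \sum_d2^d(\Theta_da)^p\lesssim\sum_h|a_h|^p .
\]
Indeed, $\Theta_da\le2^{-d/q}\norm{a}_q$ for $q=1,2$. Hence $\Theta$ is of weak type $(q,q)$ for the weights $2^d$, and the Marcinkiewicz theorem applies.
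\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
For each $D$, we construct $m\in C_c^\infty(0,\infty)$ such that
\begin{equation}\label{goal}
 \norm{m}_{C^D}+\norm{m}_{M(\Hp^p)}+\norm{m}_{M(\Hp^{p'})}\lesssim1,\qquad\norm{m}_{M(L^p)}\gtrsim(D+1)^\delta .
\end{equation}
This suffices. Indeed, consider the Fr\'echet space of symbols that vanish on $(-\infty,0]$, have all derivatives bounded, and are multipliers on $\Hp^p$ and $\Hp^{p'}$. By \eqref{goal} and the closed graph theorem, it contains a symbol that is unbounded on $L^p(\R)$. By duality and the M.~Riesz theorem, this symbol is unbounded on both $H^p$ and $H^{p'}$.

We move the model to $\R$ by means of Riesz products. Let $K$ be the product of Fej\'er kernels of degree $n_h^2$ in the variables of row $h$. Choose integers $q_v$, increasing so rapidly from variable to variable and row to row that $\xi\mapsto\xi\cdot q$ is injective on the spectrum of $K$. Fix an even $\kappa\ge0$ in $\cS$, with integral $1$ and spectrum in $(-1/2,1/2)$. Put
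\[
 \cR F(t,x)=\int_\R F(t-y)\kappa(y)K(x+yq)\,dy,\qquad\Pi u(t)=(K*u)(tq).
\]
The kernels have integral $1$ in each variable separately. So $\cR:L^s(\R)\to L^s(\R\times\T^V)$, its adjoint, and $\Pi:L^s(\T^V)\to L^s(\T)$ are positive contractions for all $s\ge1$. The same is then true for $\ell^2$-valued functions. If $\sigma_{J,\ell}$ is the symbol of $S_{J,\ell}$, then $\cR^*S_{J,\ell}\cR$ is the multiplier on $\R$ with symbol
\[
 \mu_{J,\ell}(\eta)=\sum_\xi\hat K(\xi)^2\sigma_{J,\ell}(\xi)\hat\kappa(\eta-\xi\cdot q)^2 .
\]
This symbol involves only the rows in $J$, and $\norm{\mu_{J,\ell}}_{C^D}\le C_Dn_{\min J}^{-\delta}$.

Fix $M$ as in Lemma \ref{model}, and distinct positive multiples $y_{d,\ell}$ of $2\pi$. Given numbers $s_h$ and $X_{J,\ell}$, and writing $|J|=2^d$, we set
\[
 t_{J,\ell}=y_{d,\ell}+\sum_{h<\min J,\ 2^d\mid h}s_h,\qquad\tilde t_{d,\ell}=y_{d,\ell}+\sum_{h\le H,\ 2^d\mid h}s_h ,
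\]
\[
 m(\eta)=\nu^{-\delta}\sum_{J,\ell}e^{it_{J,\ell}\eta}\mu_{J,\ell}(\eta-X_{J,\ell}),\qquad
 \tilde m(\eta)=\nu^{-\delta}\sum_{J,\ell}e^{i\tilde t_{d,\ell}\eta}\mu_{J,\ell}(\eta-X_{J,\ell}).
\]
The parameters are chosen for $h=1,\dots,H$ in turn, in the following order.
\begin{enumerate}
\item The shifts $t_{J,\ell}$ with $\min J=h$ are already known. Choose $n_h\ge n_{h-1}$ large enough for Lemma \ref{model}, and so large that the terms of $m$ with $\min J=h$ will have $C^D$-norm at most $1$. Then choose the $q_v$ in row $h$.
\item For $\max J=h$, let the $X_{J,\ell}$ be distinct powers of $4$, not used before, that exceed $2(|\xi\cdot q|+1)$ for all $\xi$ in the spectrum of $K$ that are supported on $\ell_J$. The $(J,\ell)$ term is then supported in $(X_{J,\ell}/2,2X_{J,\ell})$, and these intervals are disjoint. Let $\log N_h$ be their largest endpoint so far.
\item By Dirichlet's theorem, choose $s_h>s_1+\dots+s_{h-1}+\max y_{d,\ell}+2\pi$ such that $\sum_{n\le N_h}|n^{is_h}-1|\le1/H$.
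\end{enumerate}
Then $\norm{m}_{C^D}\lesssim1$, and the $t_{J,\ell}$ are $2\pi$-separated. The only multiple of $2^d$ in $J$ is $\max J$, so $\tilde t_{d,\ell}-t_{J,\ell}$ is a sum of numbers $s_h$ with $h\ge\max J$. It follows from the third choice that
\begin{equation}\label{agree}
 \sum_{n\ge1}|m(\log n)-\tilde m(\log n)|\lesssim1 .
\end{equation}

We next show that $\tilde m$ is bounded on $L^p(\R)$. Let $e^{iX_{J,\ell}t}F_{J,\ell}(t)$ be the part of $F$ with spectrum in $(X_{J,\ell}/2,2X_{J,\ell})$. The shift in $\tilde m$ depends on $J$ only through $d$. So by the Littlewood-Paley theorem and the subadditivity of $x^{p/2}$,
\[
 \norm{T_{\tilde m}F}_p^p\lesssim\nu^{-p\delta}\sum_{d,\ell}\Big\|\Big(\sum_{|J|=2^d}|\cR^*S_{J,\ell}\cR F_{J,\ell}|^2\Big)^{1/2}\Big\|_p^p .
\]
We remove $\cR^*$, apply \eqref{upper} for each fixed $t$, and then remove $\cR$. What remains is $\norm{(\sum|F_{J,\ell}|^2)^{1/2}}_p^p\lesssim\norm{F}_p^p$. Thus $\tilde m$ has norm $O(1)$ on $L^p(\R)$ and on $L^{p'}(\R)$. By Theorem \ref{main}(i) and \eqref{agree}, the first half of \eqref{goal} follows.

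For the second half, take the polynomials from \eqref{lower} and put
\[
 F(t)=\kappa(t)\sum_{J,\ell}e^{iX_{J,\ell}t}\,\Pi u_{J,\ell}(t).
\]
The Littlewood-Paley theorem gives $\norm{F}_p^p\lesssim((D+1)\nu)^{p/2}HM$. The $(J,\ell)$ term of $T_mF$ is the translate by $t_{J,\ell}$ of
\[
 \nu^{-\delta}e^{iX_{J,\ell}t}\,(\kappa*\kappa*\kappa)(t)\,\Pi(K*K*S_{J,\ell}u_{J,\ell})(t).
\]
Convolution with $K$ changes each $\gamma_v$ by $o(1)$ uniformly. So, by \eqref{lower}, the last factor has $L^p(\T)$-norm at least $|J|^{1/p}/2$. Also, $\kappa*\kappa*\kappa$ is bounded below on $[-\pi,\pi]$. We bound the square function of $T_mF$ from below on the disjoint intervals $|t+t_{J,\ell}|<\pi$, and obtain
\[
 \norm{T_mF}_p^p\gtrsim\nu^{-p\delta}\sum_{J,\ell}|J|=\nu^{p/2}(D+1)HM .
\]
Hence $\norm{m}_{M(L^p)}^p\gtrsim(D+1)^{1-p/2}$, which completes \eqref{goal}.
\end{proof}

\section{Some consequences and open problems}\label{consequences}

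Theorems \ref{main} and \ref{failure} together decide the converse for every finite $p$.

\begin{corollary}
Let $0<p<\infty$ and $\alpha>\delta(p)$. The spaces $\Hp^p$ and $H^p(\R)$ have the same multipliers in $C^\alpha$ if and only if $p\le1$ or $p=2$.
\end{corollary}

\begin{proof}
Only $p=2$ remains, and there both classes are all of $C^\alpha$.
\end{proof}

In particular, let $2/3<p\le1$, and let $(\lambda_n)$ be bounded with $\lambda_{n+1}-\lambda_n=O(1/n)$. The piecewise linear function with $m(\log n)=\lambda_n$ is Lipschitz. So $(\lambda_n)$ is a multiplier on $\Hp^p$ exactly when $m$ is one on $H^p(\R)$.

The next result shows that the behaviour found in \cite{An1,BOS} cannot occur for multipliers with regular symbols.

\begin{corollary}
Let $0<p<\infty$ and $\alpha>\delta(p)$. If $m\in C^\alpha$ is a multiplier on $\Hp^p$, then it is a multiplier on $\Hp^q$ whenever $\delta(q)<\delta(p)$.
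\end{corollary}

\begin{proof}
For $p>1$, combine parts (iii) and (i) of Theorem \ref{main}. For $p\le1$, the proof of (ii) bounds $T_m$ from the real Hardy space to $L^p(\R)$. Interpolation with $L^2$ and duality give boundedness on $H^q$, and (i) applies.
\end{proof}

Theorem \ref{effective} also gives necessary conditions for symbols that are not uniformly continuous.

\begin{corollary}
Let $0<p<\infty$, $a>0$, $a\ne1$ and $b\ge0$. The sequence $(\log n)^{-b}e^{i(\log n)^a}$, $n\ge2$, is a multiplier on $\Hp^p$ if and only if $b\ge a|1/p-1/2|$.
\end{corollary}

\begin{proof}
Let $m(\xi)=\psi_+(4\xi)\xi^{-b}e^{i\xi^a}$. By Miyachi's theorem \cite{Mi}, $m$ is a multiplier on $H^p$ when $b\ge a\delta$, so Theorem \ref{main}(i) gives sufficiency. Conversely, fix $0\ne\phi\in C_c^\infty(1,2)$. If $m$ is a multiplier on $\Hp^p$, then the symbols $\phi(\cdot/X)m$ are uniformly bounded on $\Hp^p$. They satisfy the hypotheses of Theorem \ref{effective} with $\log N=X$, and so are uniformly bounded on $H^p$. After dilation, stationary phase shows as for \eqref{chirp} that their norms are $\gtrsim X^{a\delta-b}$.
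\end{proof}

We have not treated $p=\infty$. For finite $p$, our arguments leave two points undecided.

\begin{question}
What is the supremum of the constants $c$ for which Theorem \ref{effective} holds?
\end{question}

\begin{question}
In Theorem \ref{main}(iii) with $1<p<2$, does $T_m$ satisfy a weak type $(p,p)$ inequality on $H^p(\R)$?
\end{question}

\end{document}
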